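\documentclass[leqno,oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{exo}[thm]{Example}

\title{Sharp decay rates for electromagnetic waves in cavities\\ partly filled with a dispersive medium}
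\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maxwell's equations in a perfectly conducting cavity. The passive susceptibility kernels are matrix valued, merely measurable in space, and may vanish on most of the cavity. We characterize uniform decay of the energy. In a smooth isotropic background the criterion is the geometric control condition, and this condition also yields the exact polynomial rate for media with weak losses at high frequency. Any open lossy inclusion gives logarithmic decay. In a rectangular cavity, an arbitrarily small Lorentz or Drude inclusion gives the same exact rate as a complete filling. For an arbitrary bounded conductivity, geometric control gives energy decay in $t^{-1}$, and this exponent is optimal.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with Lipschitz boundary $\Gamma$ and outer normal $\bn$. We study the long time behavior of the Maxwell system
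\begin{equation}\label{Max}
D_t-\curl H=0,\qquad B_t+\curl E=0\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
with the dispersive constitutive laws
\begin{equation}\label{laws}
\begin{aligned}
D(x,t)&=\eps(x)E(x,t)+\int_0^t\nu_E(t-s,x)E(x,s)\,ds,\\
B(x,t)&=\mu(x)H(x,t)+\int_0^t\nu_H(t-s,x)H(x,s)\,ds,
\end{aligned}
\end{equation}
and the boundary and initial conditions
\begin{equation}\label{bc}
E\times\bn=0\ \text{ on }\Gamma,\qquad (E,H)(\cdot,0)=(E_0,H_0).
\end{equation}
All coefficients are real symmetric $3\times3$ matrices. The background permittivity $\eps$ and permeability $\mu$ are bounded, measurable and uniformly positive. Each kernel $\nu\in\{\nu_E,\nu_H\}$ belongs to $C^2([0,\infty);L^\infty(\Omega))$, and for some $\delta>0$
\begin{equation}\label{kernel}
\|\nu'(t)\|_{L^\infty}+\|\nu''(t)\|_{L^\infty}\le Ce^{-\delta t},\qquad\forall t\ge0.
\end{equation}
The medium is always assumed passive, see \eqref{passive}. Ohm's law is the case $\nu_E(t,x)=\sigma(x)$.

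Nicaise and Pignotti \cite{NP} asked under which conditions the solutions of this system decay exponentially or polynomially. They treated constant scalar $\eps,\mu$ and scalar kernels independent of $x$. They showed that losses of size at least $|\omega|^{-m}$ at high frequency give decay of the fields in $t^{-1/m}$, and exponential decay if $m=0$. Models that reduce to finitely many differential equations are studied in \cite{Ni}, and optimal rates for homogeneous Lorentz media in $\R^3$ are found in \cite{CJR}. Exponential stability for media with an interface is proved in \cite{DIW}. In all these decay estimates the losses act everywhere.

Localized losses have been studied mainly for Ohm's law. For constant $\eps,\mu$, Phung \cite{Ph1} proved observability under the geometric control condition (GCC) of Bardos, Lebeau and Rauch \cite{BLR}. He deduced exponential decay for conductivities that are bounded below on a suitable support, and he singled out the loss of the constraint $\ddiv E=0$ as the main difficulty. Variable $\eps,\mu$ are treated by multipliers in \cite{NP05}, and in \cite{NuS} for a conducting collar under a nontrapping assumption. Polynomial rates are known in partially cubic domains \cite{Ph2} and in a cube containing a conducting strip \cite{NS}. In general geometries, strong stability was proved in \cite{El,NS,Wa}. The last two papers also obtain semi-uniform stability, without a rate, under a condition on the shape of the conductor. See \cite{BER} for a recent account.

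Here we treat the system \eqref{Max}--\eqref{bc} with space dependent kernels, assuming a lower bound on the losses only in an open set $O$ (see \eqref{loss} and \eqref{lossm}). For initial fields without charges we prove the following. The rates refer to the norm of the fields; the energy is its square.
\begin{enumerate}
\item The decay is uniform if and only if the lossless cavity is observable at high frequency through $\nu_E(0,\cdot)$ and $\nu_H(0,\cdot)$. In a smooth isotropic background, and for continuous scalar $\nu_E(0,\cdot),\nu_H(0,\cdot)$, this is equivalent to the GCC. The decay is then exponential if there is no static conductivity (Theorem \ref{Tuniform}, Corollary \ref{Cgcc}).
\item If the losses are of size $|\omega|^{-m}$, $m\ge2$, the rate is exactly $t^{-1/m}$ when $O$ satisfies the GCC. In a box the same holds for \emph{every} open set $O$. No cavity does better (Theorems \ref{Trates} and \ref{Tlower}).
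\item Every open set $O$ gives the rate $1/\log t$ in a smooth isotropic background, and this is optimal. In any Lipschitz cavity with anisotropic $\eps,\mu\in W^{2,\infty}$, it gives a negative power of $\log t$ (Theorem \ref{Trates}, Proposition \ref{Plogsharp}).
\item The slow relaxation of charges in a conductor contributes at most $t^{-1/2}$, whatever the shape and the degeneracy of the conductor. The exponent $1/2$ is optimal. Moreover, unlike for the damped wave equation, exponential decay fails for every $C^1$ conductivity that vanishes somewhere, even under the GCC (Theorem \ref{Tohm}).
\end{enumerate}
To our knowledge, the logarithmic rates, the results under the GCC with variable coefficients, the result for arbitrary open subsets of a box, and the sharp exponent in item 4 are new already for Ohm's law. We do not obtain a ray criterion for birefringent backgrounds.

Two observations drive the proofs. At zero frequency, passivity alone gives a resolvent bound that needs no information on the conductor (Lemma \ref{Lzero}). At high frequency, a rotation exchanging the normal components of $E$ and $H$ turns the perfect conductor problem into three Dirichlet and three Neumann wave equations, coupled only by lower order interior terms (Lemma \ref{Luntwist}). The scalar theory can then be applied.

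The paper is organized as follows. Section 2 contains the functional setting. Section 3 deals with bounded frequencies and strong stability. Section 4 gives observability estimates for the lossless cavity. The decay rates are proved in section 5 and their optimality in section 6. Section 7 treats the usual physical models. A Tauberian lemma is proved in the appendix.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the time, the frequency and the fields, and $a\asymp b$ if $a\lesssim b\lesssim a$. Decay rates are meant for large $t$. For a bounded operator $K$ we set $\Re K=(K+K^*)/2$ and $\Im K=(K-K^*)/2i$. The graph norm of $A$ is $\|\cdot\|_{D(A)}$.

\section{Well-posedness and boundedness}

Let $X=L^2(\Omega;\C^3)^2$, with the inner product
\[
\la(E,H),(E',H')\ra=\int_\Omega(\eps E\cdot\bar E'+\mu H\cdot\bar H')\,dx
\]
and the norm $\|\cdot\|$. The operator
\[
A(E,H)=(\eps^{-1}\curl H,-\mu^{-1}\curl E),\qquad D(A)=H_0(\curl,\Omega)\times H(\curl,\Omega),
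\]
is skew-adjoint. Let $X_0=\ker A$ and $X_1=X_0^\perp$, and let $Q$ be the orthogonal projection onto $X_0$. The embedding of $X_1\cap D(A)$ into $X$ is compact \cite{Pi}. Hence $X_1=\Ran A$, and $A$ has a compact inverse on $X_1$. Fields in $X_1$ satisfy
\[
\ddiv(\eps E)=\ddiv(\mu H)=0\ \text{ in }\Omega,\qquad \mu H\cdot\bn=0\ \text{ on }\Gamma.
\]
These conditions characterize $X_1$ if $\Omega$ is simply connected and $\Gamma$ is connected, so $X_1$ is then the space of initial fields used in \cite{NP}. We make no topological assumption.

Let $N(t)$ be the self-adjoint operator $(E,H)\mapsto(\eps^{-1}\nu_E(t)E,\mu^{-1}\nu_H(t)H)$. With $U=(E,H)$ and a source $F$, our problem reads
\begin{equation}\label{Volterra}
U'+N(0)U+N'*U=AU+F,\qquad U(0)=u,
\end{equation}
where $*$ is the convolution on $(0,t)$. For $\Re\lambda>-\delta$ we set
\[
K(\lambda)=N(0)+\int_0^\infty e^{-\lambda t}N'(t)\,dt,\qquad \cT(\lambda)=\lambda+K(\lambda)-A,
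\]
and $R(\lambda)=\cT(\lambda)^{-1}$ when this inverse exists. Then $K(\lambda)^*=K(\bar\lambda)$. On $\Re\lambda\ge-\delta/2$ each derivative of $K$ is bounded, and an integration by parts gives
\begin{equation}\label{Kinfty}
\|K(\lambda)-N(0)\|+\|K'(\lambda)\|\lesssim(1+|\lambda|)^{-1}.
\end{equation}
The operator $\Sigma=K(0)=\lim_{t\to\infty}N(t)$ is the static conductivity. Throughout the paper we assume passivity:
\begin{equation}\label{passive}
\Re K(i\omega)\ge0,\qquad\forall\omega\in\R.
\end{equation}
By the maximum principle $\Re K(\lambda)\ge0$ for $\Re\lambda\ge0$. In particular $\Sigma\ge0$ and $N(0)\ge0$, and $R(\lambda)$ exists for $\Re\lambda>0$, with $\|R(\lambda)\|\le1/\Re\lambda$.

\begin{thm}\label{Twp}
For $u\in X$ and $F\in C([0,\infty);X)$, problem \eqref{Volterra} has a unique mild solution $U\in C([0,\infty);X)$. It has the form $U=S(\cdot)u+S*F$, where $\|S(t)\|\le1$ and $S$ has Laplace transform $R$. If $u\in D(A)$, then $S(\cdot)u$ is Lipschitz on $[0,\infty)$ with constant $\lesssim\|u\|_{D(A)}$.
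\end{thm}
\begin{proof}
Duhamel's formula for $e^{tA}$ turns \eqref{Volterra} into a Volterra equation with locally bounded kernel. Picard iteration solves it uniquely and gives the stated form. For the bound we argue as in \cite{NV,NP}. Let $F=0$, and let $\hat U$ be the Fourier transform of $1_{[0,t]}U$. The energy identity and Plancherel's theorem give
\[
\|U(t)\|^2-\|u\|^2=-\frac1\pi\int_\R\Re\la K(i\omega)\hat U,\hat U\ra\,d\omega\le0.
\]
Taking Laplace transforms identifies $R$. If $u\in D(A)$, then $S(\cdot)u-u=S*(Au-N(\cdot)u)$. Its derivative $S(\cdot)(A-N(0))u-S*N'u$ is bounded by $C\|u\|_{D(A)}$.
\end{proof}

We measure the decay by
\[
s(t)=\sup_{0\ne u\in X_1}\frac{\|S(t)u\|}{\|u\|},\qquad
r(t)=\sup_{0\ne u\in X_1\cap D(A)}\frac{\|S(t)u\|}{\|u\|_{D(A)}}.
\]
When the kernels depend on $x$, the space $X_1$ is in general not invariant under $S(t)$. Lower bounds will come from the next lemma.

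\begin{lem}\label{Lquasi}
Let $|\omega|\ge1$ and $u\in D(A)$, with $\|u\|=1$ and $\|\cT(i\omega)u\|\le1$. Then $v=(1-Q)u$ satisfies $\|v\|_{D(A)}\lesssim|\omega|$ and
\[
\|S(t)v\|\ge1-t\|\cT(i\omega)u\|-C/|\omega|,\qquad\forall t\ge0.
\]
\end{lem}
\begin{proof}
Since $\|(i\omega-A)u\|\lesssim1$, we have $\|Qu\|\lesssim1/|\omega|$ and $\|Au\|\lesssim|\omega|$. The function $e^{i\omega t}u$ solves \eqref{Volterra} with
\[
F(t)=e^{i\omega t}\Big(\cT(i\omega)u-\int_t^\infty e^{-i\omega s}N'(s)u\,ds\Big).
\]
An integration by parts shows that the last integral is $O(e^{-\delta t}/|\omega|)$. We conclude by Theorem \ref{Twp}.
\end{proof}

\section{Strong stability}

We start at zero frequency. Some conclusions improve under the condition
\begin{equation}\label{CR}
\Sigma-A\ \text{ has closed range.}
\end{equation}
It holds if $\Sigma=0$. For conductors it restricts the shape and the profile of the conductivity, see \cite{Wa}. The main estimate does not need it.

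\begin{lem}\label{Lzero}
For small real $\omega\ne0$, the operator $\cT(i\omega)$ is invertible, and
\begin{equation}\label{zero}
\|R(i\omega)\|\lesssim|\omega|^{-1},\qquad\|R(i\omega)u\|\lesssim|\omega|^{-1/2}\|u\|,\quad\forall u\in X_1.
\end{equation}
If \eqref{CR} holds, then $R$ is meromorphic near $0$, and its restriction to $X_1$ is holomorphic there.
\end{lem}
\begin{proof}
Write $K(\lambda)=\Sigma+\lambda\Xi+O(|\lambda|^2)$, with $\Xi=\Xi^*$. The inequality $K(\lambda_0)\ge0$ at one small $\lambda_0>0$ yields
\begin{equation}\label{Xi}
1+\Xi\ge\tfrac12-\lambda_0^{-1}\Sigma .
\end{equation}
Let $\cT(i\omega)v=f$. The real part of $\la f,v\ra$ gives
\[
\la\Sigma v,v\ra\le|\la f,v\ra|+C\omega^2\|v\|^2.
\]
Since $A$ is invertible on $X_1$ and $Av=(i\omega+K(i\omega))v-f$,
\[
|\la Av,v\ra|=|\la Av,(1-Q)v\ra|\lesssim\|Av\|^2\lesssim\la\Sigma v,v\ra+\omega^2\|v\|^2+\|f\|^2.
\]
The imaginary part of $\la f,v\ra$ is $\omega\la(1+\Xi)v,v\ra-\Im\la Av,v\ra+O(\omega^2)\|v\|^2$. With \eqref{Xi} we get, for small $\omega$,
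\begin{equation}\label{coer}
|\omega|\|v\|^2+\la\Sigma v,v\ra\lesssim|\la f,v\ra|+\|f\|^2.
\end{equation}
Hence $\|v\|\lesssim\|f\|/|\omega|$. The same argument applies to $\cT(i\omega)^*=-i\omega+K(-i\omega)+A$. This proves invertibility and the first bound.

Let $u\in X_1$, and write $u=Aw$ with $\|w\|\lesssim\|u\|$. Then $v=R(i\omega)u+w$ solves $\cT(i\omega)v=f$ with $f=(i\omega+K(i\omega))w$. For this $f$,
\[
\|f\|\lesssim\|w\|,\qquad|\la f,v\ra|\lesssim\|w\|\big(\la\Sigma v,v\ra^{1/2}+|\omega|\|v\|\big).
\]
So \eqref{coer} gives $|\omega|\|v\|^2\lesssim\|w\|^2$, which is the second bound.

Finally, $\Sigma-A$ and its adjoint have the same kernel $Z=\ker\Sigma\cap X_0$. Under \eqref{CR}, the operator $\Sigma-A$ is therefore invertible on $Z^\perp$. Decompose $\cT(\lambda)$ along $Z\oplus Z^\perp$. For small $\lambda$ the block on $Z^\perp$ is invertible and the off-diagonal blocks are $O(\lambda)$. The Schur complement on $Z$ is $\lambda(\Xi_Z+O(\lambda))$, where $\Xi_Z$ is the compression of $1+\Xi$ to $Z$. By \eqref{Xi}, $\Xi_Z\ge1/2$. Thus $R$ has at most a simple pole at $0$. By \eqref{zero} its residue vanishes on $X_1$.
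\end{proof}

Away from zero we need actual losses. Let $O_E,O_H$ be relatively open subsets of $\overline\Omega$ with $O=O_E\cup O_H\ne\emptyset$, and set $\Pi(E,H)=(1_{O_E}E,1_{O_H}H)$. The assumption is that for each real $\omega\ne0$ there are finite $C_1(\omega),C_2(\omega)\ge1$ such that
\begin{equation}\label{loss}
\Pi\le C_1(\omega)\Re K(i\omega),\qquad K(i\omega)^*K(i\omega)\le C_2(\omega)\Re K(i\omega).
\end{equation}
These are pointwise conditions on the kernels. The first says that the medium is lossy in $O$. The second says that it is lossy wherever it is dispersive.

\begin{lem}\label{Laxis}
If \eqref{loss} holds and $\eps,\mu$ are Lipschitz, then $\cT(i\omega)$ is invertible for all real $\omega\ne0$.
\end{lem}
\begin{proof}
Otherwise there are unit vectors $u_k$ with $\cT(i\omega)u_k\to0$ or $\cT(i\omega)^*u_k\to0$. In both cases $\Re\la K(\pm i\omega)u_k,u_k\ra\to0$. By \eqref{loss}, $\Pi u_k\to0$ and $(i\omega-A)u_k\to0$. Since $i\omega-A$ is Fredholm, a subsequence converges to a unit vector $u$ with $Au=i\omega u$ and $\Pi u=0$. On an open set, the vanishing of one of the fields $E,H$ implies that of the other. So $u=0$ in $O$. Unique continuation for the time-harmonic Maxwell system with Lipschitz coefficients \cite{NW} gives $u=0$, a contradiction.
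\end{proof}

Lemma \ref{Ltaub} of the appendix and the bound $\|S(t)\|\le1$ now give the following.

\begin{cor}
Under the assumptions of Lemma \ref{Laxis}, $r(t)\to0$, and $S(t)u\to0$ for all $u\in X_1$.
\end{cor}

\section{Observability results}

In this section we prove estimates of the form
\begin{equation}\label{Hautus}
\|u\|\lesssim p(\omega)\|(i\omega-A)u\|+q(\omega)\|\Pi u\|,\qquad\forall u\in D(A),\ |\omega|\text{ large},
\end{equation}
with $p,q\ge1$. They concern the lossless cavity only. For $0<\eta\le1$ and $|\omega|\ge2$, let $\cW(\omega,\eta)\subset X_1$ be the span of the eigenvectors of $-iA$ with eigenvalues in $[\omega-\eta,\omega+\eta]$.

\begin{lem}\label{Lwindow}
Let $\chi\in C^\infty(\overline\Omega)$ be real, with support in $O$, and let $|\omega|\ge2$. Then
\begin{equation}\label{Cacc}
\|\chi u\|\lesssim\|(i\omega-A)u\|+\|\Pi u\|,\qquad\forall u\in D(A).
\end{equation}
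If $\|u\|\lesssim q\|\chi u\|$ on $\cW(\omega,\eta)$, then \eqref{Hautus} holds with this $q$ and with $p=q/\eta$.
\end{lem}
\begin{proof}
By a partition of unity we may assume that $\chi$ is supported in $O_E$ or in $O_H$. Let $u=(E,H)$ and $f=(i\omega-A)u$. Taking the imaginary part of $\la f,\chi^2(E,-H)\ra$ and using Green's formula, we get
\[
|\omega|\Big|\int_\Omega\chi^2(\eps E\cdot\bar E-\mu H\cdot\bar H)\Big|\lesssim\|f\|\|\chi u\|+\int_\Omega|\chi\nabla\chi||E||H|\lesssim(\|f\|+\|\Pi u\|)\|\chi u\|.
\]
One of the two terms under the integral on the left is bounded by $C\|\Pi u\|^2$, and \eqref{Cacc} follows. For the last claim, the component of $u$ orthogonal to $\cW(\omega,\eta)$ has norm at most $\|f\|/\eta$.
\end{proof}

\subsection{Reduction to Dirichlet and Neumann conditions}

We call the cavity \emph{smooth} if $\Gamma$ is $C^\infty$ and $\eps,\mu$ are scalar functions in $C^\infty(\overline\Omega)$. This puts no condition on the kernels. Let $\Delta_g$ be the Laplacian of the optical metric $g=\eps\mu\,|dx|^2$, acting componentwise.

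\begin{lem}\label{Luntwist}
In a smooth cavity there exist $\Phi\in C^\infty(\overline\Omega;GL_6(\R))$ and a first order matrix differential operator $L$, with coefficients in $C^\infty(\overline\Omega)$, with the following property. For $u\in X_1\cap D(A^2)$, the field $\Phi u=(v',v'')$ belongs to $H^2(\Omega;\C^3)^2$, and
\begin{equation}\label{untwist}
\Phi A^2u=(\Delta_g+L)\Phi u\ \text{ in }\Omega,\qquad v'=0,\quad\partial_\bn v''=0\ \text{ on }\Gamma.
\end{equation}
\end{lem}
\begin{proof}
We have $X_1\cap D(A^k)\subset H^k$ for $k=1,2$ by \cite[Section 2]{ABDG}. Use $-\curl\curl=\Delta-\nabla\ddiv$ together with $\ddiv E=-\nabla\log\eps\cdot E$ and $\ddiv H=-\nabla\log\mu\cdot H$. We find that $A^2u$ equals $\Delta_gu$ plus terms of order at most one. The principal part is scalar, so this form is preserved by any smooth invertible $\Phi$. It remains to arrange the boundary conditions.

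Extend $\bn$ to a collar of $\Gamma$ as $-\nabla\operatorname{dist}(\cdot,\Gamma)$, so that $\partial_\bn\bn=0$. In the collar write $E=E_T+E_n\bn$ with $E_T\cdot\bn=0$, and likewise for $H$. On $\Gamma$ we have $E_T=0$ and $H_n=0$. We also have $\ddiv(\eps E)=0$, and $\bn\times\curl H=0$ because $Au\in D(A)$. On $\Gamma$ these two relations become
\[
\partial_\bn E_n=-(\ddiv\bn+\partial_\bn\log\eps)E_n,\qquad\partial_\bn H_T=-(\nabla\bn)H_T.
\]
Let $\theta$ be smooth, equal to $\pi/2$ near $\Gamma$, and supported in the collar. Set
\[
v'=E_T+(E_n\cos\theta+H_n\sin\theta)\bn,\qquad w=H_T+(H_n\cos\theta-E_n\sin\theta)\bn,
\]
and $(v',w)=(E,H)$ outside the collar. This defines a smooth field of rotations of $\R^6$. Near $\Gamma$ we have $v'=E_T+H_n\bn$ and $w=H_T-E_n\bn$. Hence on $\Gamma$ we get $v'=0$ and $\partial_\bn w=bw$, for a smooth real matrix $b$. Choose a smooth real matrix field $c$ on $\overline\Omega$ with $c=0$ and $\partial_\bn c=-b$ on $\Gamma$. Then $v''=e^cw$ satisfies $\partial_\bn v''=0$.
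\end{proof}

\subsection{Geometric control}

We call a smooth cavity \emph{regular} if the geodesics of $g$ have no contact of infinite order with $\Gamma$. The generalized bicharacteristics of $P_0=\partial_t^2-\Delta_g$ then form a continuous flow \cite{MS}. Their projections to $\overline\Omega$ are the \emph{rays}; they have unit speed for $g$. A relatively open subset of $\overline\Omega$ satisfies the GCC if, for some $T_0$, every ray meets it in every time interval of length $T_0$. By compactness, the same is then true of some compact subset of it.

We use the theorem of Melrose and Sj\"ostrand \cite{MS} in the following form. See also \cite[Section 18.3 and Chapter 24]{Ho} for the boundary wave front set $\WF_b$.

\begin{quote}
(MS) Let $w$ be a finite energy solution of $P_0w=f$ with the homogeneous Dirichlet or Neumann condition, and let $f$ be normally regular at the boundary. Then so is $w$. The set $\WF_b(w)\setminus\WF_b(f)$ is contained in the characteristic set. It is a union of generalized bicharacteristics, maximally extended in the complement of $\WF_b(f)$.
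\end{quote}
Differential operators with coefficients smooth up to the boundary preserve normal regularity and do not enlarge $\WF_b$. Where $\WF_b(w)$ is empty, $w$ is smooth up to the boundary. For vector functions we take the union of the wave front sets of the components.

\begin{thm}\label{Tgcc}
Let the cavity be regular.
\begin{itemize}
\item[(i)] If $O$ satisfies the GCC, then \eqref{Hautus} holds with $p=q=1$.
\item[(ii)] Let $0\le a\in C(\overline\Omega)$. If $\|u\|\lesssim\|(i\omega-A)u\|+\|au\|$ for all $u\in D(A)$ and all large $|\omega|$, then $\{a>0\}$ satisfies the GCC.
\end{itemize}
\end{thm}
\begin{proof}
Let $P=P_0-L$. By Lemma \ref{Luntwist} and density, for $u\in X_1$ the function
\[
V=\Phi e^{tA}A^{-1}u
\]
is a finite energy solution of $PV=0$ with the boundary conditions \eqref{untwist}. Moreover $\|\partial_tV(t)\|_{L^2}\asymp\|u\|$. Let $G_0$ and $G$ be the forward solution operators of $P_0$ and $P$ on $(0,T)$, with these boundary conditions and zero Cauchy data. They map $L^2((0,T)\times\Omega)$ into $C([0,T];H^1)\cap C^1([0,T];L^2)$. The energy estimate gives
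\begin{equation}\label{Dyson}
G=\sum_{j\ge0}(G_0L)^jG_0,\qquad\|(G_0L)^jG_0\|\le C^{j+1}/j!.
\end{equation}
The operator $G_0$ acts on each component separately, so (MS) applies to it.

\smallskip
(i) Let $F\subset O$ be a compact set met by all rays in time $T_0$. Choose $h>0$ and $\chi$ as in Lemma \ref{Lwindow}, with $\chi=1$ within $g$-distance $2h$ of $F$. Fix $n$ with $nh>T_0$, and let $T=(n+3)h$. For $0\le k\le n$, let $\psi_k(t)$ increase smoothly from $0$ to $1$, with $\supp\psi_k'\subset(kh,(k+1)h)$. Set
\[
Y_k=[P,\psi_k]=2\psi_k'\partial_t+\psi_k'',\qquad Y_k^\flat=(1-\chi)Y_k.
\]
Then $\psi_kV=GY_kV$. For $k\ge1$ we have $\psi_{k-1}=1$ near $\supp\psi'_k$, so that $Y_kV=\chi Y_kV+Y_k^\flat GY_{k-1}V$. By iteration,
\begin{equation}\label{tele}
\psi_nV=GY_n^\flat\cdots GY_1^\flat G(Y_0V)+\sum_{k=1}^nGY_n^\flat\cdots GY_{k+1}^\flat G(\chi Y_kV).
\end{equation}

We claim that the map
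\[
f\mapsto\partial_t\big(GY_n^\flat\cdots GY_1^\flat Gf\big)\big|_{t=(n+2)h}
\]
is compact from $L^2((0,h)\times\Omega)$ into $L^2(\Omega)$. Expand each $G$ by \eqref{Dyson}. The series converges in operator norm, so it suffices to treat one term $w_l$. Here
\[
w_0=G_0f,\qquad w_i=G_0L_iw_{i-1}\quad(1\le i\le l),
\]
and the list $L_1,\dots,L_l$ consists of $Y_1^\flat,\dots,Y_n^\flat$, in this order, interspersed with copies of $L$. By the closed graph theorem and Rellich's theorem, it is enough to show that $w_l$ is smooth up to the boundary for $t>(n+1)h$.

For $t>h$ we have $P_0w_0=0$. By (MS) and induction, all the $w_i$ are normally regular there, with characteristic wave front set. Suppose that $\WF_b(w_l)$ contains a point with $t>(n+1)h$, and follow the generalized bicharacteristic $\gamma$ through it backward in time. Let $L_{i_1}=Y_1^\flat$. For $i\ge i_1$, the function $w_i$ vanishes near $t=h$. So if $\gamma$ lies in $\WF_b(w_i)$ at some time, (MS) forces it to meet $\WF_b(L_iw_{i-1})\subset\WF_b(w_{i-1})$ at that time or at an earlier time greater than $h$. We apply this for $i=l,l-1,\dots,i_1$. It follows that for each $k\in\{1,\dots,n\}$ the ray lies in $\supp(1-\chi)$ at some time in $(kh,(k+1)h)$. But the ray meets $F$ at some time in $[h,h+T_0]$. It therefore stays within distance $h$ of $F$ during one of these intervals. This contradiction proves the claim.

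Differentiate \eqref{tele} at $t=(n+2)h$. Since $A^{-1}$ is compact on $X_1$, we obtain
\[
\|u\|\lesssim\|\chi e^{tA}u\|_{L^2(0,T;X)}+\|\mathcal Ku\|,\qquad\forall u\in X_1,
\]
with $\mathcal K$ compact. If (i) were false, there would be unit vectors $u_k$ and $|\omega_k|\to\infty$ with $(i\omega_k-A)u_k\to0$ and $\Pi u_k\to0$. Then $Qu_k\to0$, $u_k\rightharpoonup0$, and $\chi u_k\to0$ by \eqref{Cacc}. Also $e^{tA}u_k-e^{i\omega_kt}u_k\to0$ uniformly on $[0,T]$. This contradicts the last estimate applied to $(1-Q)u_k$.

\smallskip
(ii) On a spectral subspace of $A$ of finite codimension in $X_1$, the assumed estimate holds for all real $\omega$. For a unitary group, such an estimate is equivalent to exact observability in some time $T$ \cite[Theorem 5.1]{Mi}. Hence every sequence $u_k\rightharpoonup0$ in $X_1$ satisfies
\begin{equation}\label{obsweak}
\limsup\|u_k\|^2\le C_0\limsup\int_0^T\|ae^{tA}u_k\|^2dt.
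\end{equation}
Suppose that the GCC fails, so that some ray stays in $\{a=0\}$ for $|t|\le T+1$. Let $\eta>0$. The flow is continuous and interior points are dense in the characteristic set. So there is $(x_0,\xi_0)\in\Omega\times(\R^3\setminus0)$, with a conic neighborhood $\mathcal U$, such that the rays issued from $(x,\pm\xi)$, $(x,\xi)\in\mathcal U$, stay in $\{a<\eta\}$ for $0\le t\le T+1$. Let $\zeta\in C^\infty(\overline\Omega)$ be supported in $\{a>\eta\}$ and equal to $1$ on $\{a\ge2\eta\}$. Let $b$ be a scalar pseudodifferential operator of order $0$, with symbol $1$ near $(x_0,\xi_0)$, microsupport in $\mathcal U$, and kernel supported near $(x_0,x_0)$. For $z\in H^2(\R^3;\C^3)$ take $u=A^2(0,bz)\in X_1$.

Then $V=\sum_jw_j$, where $w_j=(G_0L)^jw_0$ and $w_0$ solves $P_0w_0=0$ with the Cauchy data $(V_0,V_1)$ of $V$. Extend these functions by zero to $t<0$, so that
\[
P_0w_0=\delta_0'\otimes V_0+\delta_0\otimes V_1,\qquad P_0w_j=Lw_{j-1}.
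\]
For small $t$ they vanish near $\Gamma\cup\supp\zeta$, by finite speed of propagation. The characteristic points in the wave front set of the first source lie over $\{t=0\}\times\mathcal U$. By (MS) and induction, the characteristic part of $\WF_b(w_j)$ lies in the forward flow-out of these points, and for $t>0$ there is no other part. Hence $\zeta w_j$ is smooth on $[0,T]\times\overline\Omega$. As in (i), the map $z\mapsto\zeta e^{tA}u$ is therefore compact from $H^2$ into $L^2(0,T;X)$.

Now take $z_k=k^{-2}e^{ikx\cdot\xi_0}\phi(x)\mathbf e$, with $0\ne\mathbf e\perp\xi_0$, $\phi\in C_c^\infty$ and $\phi(x_0)\ne0$. Then $z_k\rightharpoonup0$ in $H^2$ and $\|u_k\|\to c>0$. By compactness, \eqref{obsweak} gives $c^2\le4C_0T\eta^2c^2$. This is absurd for small $\eta$.
\end{proof}

\begin{rk}
By (i), unique continuation and \cite[Theorem 5.1]{Mi}, the GCC implies $\|u\|^2\lesssim\int_0^T\|\Pi e^{tA}u\|^2dt$ on $X_1$ for some $T$. With $O_H=\emptyset$, this extends the internal observability inequality of \cite{Ph1} to variable coefficients.
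\end{rk}

\subsection{Arbitrary open sets}

We recall the classical Carleman estimate \cite[Sections 17.2, 28.2 and 28.3]{Ho}. Let $\mathcal P$ be a scalar elliptic operator of order two with real Lipschitz principal coefficients. Let $\varphi=e^{-\gamma|x|^2}$, with $\gamma$ large. Then
\begin{equation}\label{Carl}
\tau^3\|e^{\tau\varphi}w\|_{L^2}^2+\tau\|e^{\tau\varphi}\nabla w\|_{L^2}^2\lesssim\|e^{\tau\varphi}\mathcal Pw\|_{L^2}^2
\end{equation}
for large $\tau$ and all $w\in H^2$ supported in a fixed annulus. The constants depend only on the annulus, the ellipticity and the bounds on the coefficients. We may sum \eqref{Carl} over the components of a system with diagonal principal part, and absorb the coupling terms. A cutoff, Caccioppoli's inequality and optimization in $\tau$ then give a three-ball inequality, as in the scalar case.

\begin{prop}\label{Plog}
If $\eps,\mu\in W^{2,\infty}(\Omega)$, then \eqref{Hautus} holds with $p=q=\exp(C|\omega|^\beta)$ for some $\beta\ge1$. In a smooth cavity one can take $\beta=1$.
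\end{prop}
\begin{proof}
Let $\chi\in C_c^\infty(O\cap\Omega)$ be equal to $1$ on a ball. We show that every unit vector $u\in\cW(\omega,\eta)$ satisfies
\begin{equation}\label{small}
1\le\exp(C|\omega|^\beta)\,(\|\chi u\|+\eta).
\end{equation}
The choice $\eta=\frac12\exp(-C|\omega|^\beta)$ and Lemma \ref{Lwindow} then conclude.

\emph{Smooth cavity.} By Lemma \ref{Luntwist}, $W(s,\cdot)=\Phi e^{-isA}u$ solves $(\partial_s^2+\Delta_g+L)W=0$. As in the scalar case (see \cite{BM}), we pass to the double $\mathcal M$ of $(\overline\Omega,g)$, a closed manifold with a Lipschitz metric. We extend the first three components of $W$ oddly and the last three evenly. By \eqref{untwist} the extension belongs to $H^2_{\rm loc}(\R\times\mathcal M)$, and $|(\partial_s^2+\Delta_g)W|\lesssim|W|+|\nabla W|$. A finite chain of three-ball inequalities gives $\vartheta\in(0,1)$, independent of $\omega$, with
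\[
\|W\|_{L^2((-1,1)\times\Omega)}\lesssim\|\chi W\|^\vartheta_{L^2((-1,1)\times\Omega)}\|W\|^{1-\vartheta}_{L^2((-2,2)\times\Omega)}.
\]
For $|s|\le2$ we have $\|e^{-isA}u\|\asymp e^{s\omega}$ and $\|e^{-isA}u-e^{s\omega}u\|\lesssim\eta e^{s\omega}$. This gives \eqref{small} with $\beta=1$.

\emph{General case.} Let $f=(i\omega-A)u\in X_1$. Then $\|f\|\le\eta$ and $\|Af\|\lesssim\eta|\omega|$. We use the reduction of Leis \cite{Leis}. Since $\ddiv(\eps E)=0$, we have, with summation over $j,l$,
\[
\partial_j(\eps_{jl}\partial_lE_k)=\partial_j\big(\eps_{jl}(\partial_lE_k-\partial_kE_l)\big)-\partial_j\big((\partial_k\eps_{jl})E_l\big),
\]
and likewise for $H$. Expressing the curls through $Au=i\omega u-f$, we get
\[
|\ddiv(\eps\nabla E_k)|+|\ddiv(\mu\nabla H_k)|\lesssim|\omega|(|u|+|\nabla u|)+|f|+|\nabla f|.
\]
Consider concentric balls with $B_{6\rho}\subset\Omega$. Interior regularity for the div-curl system gives $\|\nabla f\|_{L^2(B_{5\rho})}\lesssim\rho^{-1}\|f\|+\|Af\|$. It also gives $u\in H^1_{\rm loc}$, and then $u\in H^2_{\rm loc}$. Rescale to $\rho=1$ and apply \eqref{Carl}. The coupling terms are absorbed for $\tau\ge C\omega^2$. Since $\|u\|=1$, we obtain
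\begin{equation}\label{three}
\|u\|_{L^2(B_{2\rho})}+\eta\le e^{C\omega^2}\big(\|u\|_{L^2(B_\rho)}+\eta\big)^\vartheta,
\end{equation}
with $C$ and $\vartheta\in(0,1)$ independent of the ball.

Next we control a boundary layer. By \cite{BS}, $E=E^\sharp+\nabla\phi$ with $E^\sharp\in H^1$ and $\phi\in H^1_0$, both of norm $\lesssim\|u\|_{D(A)}$. The same holds for $H$, with a potential in $H^1$. As $u\perp X_0$, the potentials solve the Dirichlet problem for $\ddiv(\eps\nabla\phi)=-\ddiv(\eps E^\sharp)$ and the analogous Neumann problem. The Meyers type estimate of \cite{Gr} gives $\|u\|_{L^{\alpha}}\lesssim\|u\|_{D(A)}\lesssim|\omega|$ for some $\alpha>2$. By H\"older's inequality, for a large fixed $C'$ the part of $u$ within distance $d=|\omega|^{-C'}$ of $\Gamma$ has norm at most $1/2$.

The rest of $\Omega$ is covered by $O(d^{-3})$ balls of radius comparable to $d$. Since $\Omega$ is Lipschitz, each of them is joined to a ball in $\{\chi=1\}$ by a chain of $n\lesssim\log|\omega|$ balls. In this chain each ball lies in the double of the previous one, and its sixfold enlargement lies in $\Omega$. Iterating \eqref{three} gives $1\le e^{C\omega^2}(\|\chi u\|+\eta)^{\vartheta^n}$. As $\vartheta^{-n}$ is bounded by a power of $|\omega|$, this is \eqref{small}.
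\end{proof}

We call the cavity a \emph{box} if $\Omega=\prod_{j=1}^3(0,\ell_j)$ and $\eps,\mu$ are scalar constants.

\begin{prop}\label{Pbox}
In a box, \eqref{Hautus} holds with $p=|\omega|$ and $q=1$, for every $O$.
\end{prop}
\begin{proof}
By odd and even reflections, the components of an eigenvector of $-iA$ with eigenvalue $\omega'\ne0$ extend to the torus $\R^3/\prod2\ell_j\mathbb Z$. There they are eigenfunctions of $-\Delta$ with eigenvalue $\eps\mu\omega'^2$. Let $0\ne\chi\in C_c^\infty(O\cap\Omega)$. The theorem of Jaffard and Komornik \cite{Ja,Ko} states that $\|w\|_{L^2}^2\lesssim\int_0^1\|\chi e^{it\Delta}w\|_{L^2}^2\,dt$ on this torus. For $u\in\cW(\omega,\eta_0/|\omega|)$ and $0\le t\le1$, we have $\|e^{it\Delta}u-e^{-it\eps\mu\omega^2}u\|\lesssim\eta_0\|u\|$. Hence $\|u\|\lesssim\|\chi u\|$ if $\eta_0$ is small, and Lemma \ref{Lwindow} applies.
\end{proof}

\section{Stability results}

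We first characterize uniform decay. The relevant condition is
\begin{equation}\label{HN}
\|u\|\lesssim\|(i\omega-A)u\|+\|N(0)u\|,\qquad\forall u\in D(A),\ |\omega|\text{ large}.
\end{equation}

\begin{thm}\label{Tuniform}
Assume that $\cT(i\omega)$ is invertible for all real $\omega\ne0$, as in Lemma \ref{Laxis}.
\begin{itemize}
\item[(i)] If \eqref{HN} fails, then $s(t)=1$ for all $t\ge0$.
\item[(ii)] If \eqref{HN} holds, then $s(t)\lesssim t^{-1/2}$. If \eqref{CR} holds as well, in particular if $\Sigma=0$, then $s(t)\lesssim e^{-\kappa t}$ for some $\kappa>0$.
\end{itemize}
\end{thm}
\begin{proof}
If \eqref{HN} fails, then by \eqref{Kinfty} there are unit vectors $u_k$ and $|\omega_k|\to\infty$ with $\cT(i\omega_k)u_k\to0$. Lemma \ref{Lquasi} gives (i).

Assume \eqref{HN}, and let $\cT(i\omega)u=f$. By \eqref{Kinfty},
\begin{align*}
\|N(0)u\|^2\lesssim\la N(0)u,u\ra&\le\|f\|\|u\|+C\|u\|^2/|\omega|,\\
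\|(i\omega-A)u\|&\le\|f\|+\|N(0)u\|+C\|u\|/|\omega|.
\end{align*}
Hence $\|u\|\lesssim\|f\|$ for large $|\omega|$, and Lemma \ref{Ltaub}(iii) gives (ii).
\end{proof}

\begin{cor}\label{Cgcc}
Let the cavity be regular and let \eqref{loss} hold. Assume that $\nu_E(0,\cdot)$ and $\nu_H(0,\cdot)$ are scalar and continuous on $\overline\Omega$. Then $s(t)\to0$ if and only if the set
\[
\{x\in\overline\Omega:\ \nu_E(0,x)+\nu_H(0,x)>0\}
\]
satisfies the GCC. In that case $s(t)\lesssim t^{-1/2}$, and the decay is exponential under \eqref{CR}.
\end{cor}
\begin{proof}
Both functions are nonnegative, since $N(0)\ge0$. So \eqref{HN} implies the GCC, by Theorem \ref{Tgcc}(ii) applied to their sum. Conversely, under the GCC the union of $\{\nu_E(0,\cdot)>c\}$ and $\{\nu_H(0,\cdot)>c\}$ still satisfies the GCC for small $c>0$. Theorem \ref{Tgcc}(i), applied to these two sets, gives \eqref{HN}.
\end{proof}

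To obtain rates in general we quantify \eqref{loss}. We assume that
\begin{equation}\label{lossm}
C_1(\omega)\lesssim|\omega|^m,\qquad C_2(\omega)\lesssim1+|\omega|^{m-2}\qquad\text{for large }|\omega|,
\end{equation}
with $m=0$ or $m\ge1$. The range $0<m<1$ adds nothing. Indeed, \eqref{Kinfty} then gives $N(0)\ge c\Pi$ for some $c>0$, and one can take $m=0$.

\begin{thm}\label{Trates}
Assume \eqref{loss} and \eqref{lossm}.
\begin{itemize}
\item[(i)] Let the cavity be regular and let $O$ satisfy the GCC. If $m=0$, the conclusions of Theorem \ref{Tuniform}(ii) hold. If $m\ge1$, then
\[
r(t)\lesssim t^{-1/m}+t^{-1/2},
\]
and the last term can be omitted under \eqref{CR}.
\item[(ii)] In a box, $r(t)\lesssim t^{-1/\max(m,2)}$ for every $O$.
\item[(iii)] In a smooth cavity, $r(t)\lesssim1/\log t$ for every $O$.
\item[(iv)] In any Lipschitz cavity with matrices $\eps,\mu\in W^{2,\infty}(\Omega)$, and for every $O$, there is $\beta\ge1$ with $r(t)\lesssim(\log t)^{-1/\beta}$.
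\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{Laxis}, $R(i\omega)$ exists for $\omega\ne0$. We pass from observability to resolvent bounds as one does for damped waves \cite{AL,CPSST}. If $\cT(i\omega)u=f$, then $\Re\la K(i\omega)u,u\ra\le\|f\|\|u\|$ and $(i\omega-A)u=f-K(i\omega)u$. So \eqref{Hautus} and \eqref{loss} give
\[
\|u\|\lesssim p\|f\|+\big(pC_2^{1/2}+qC_1^{1/2}\big)(\|f\|\|u\|)^{1/2}.
\]
By \eqref{lossm},
\begin{equation}\label{resolv}
\|R(i\omega)\|\lesssim p(\omega)^2(1+|\omega|^{m-2})+q(\omega)^2|\omega|^m.
\end{equation}
The right-hand side is $O(|\omega|^m)$ in case (i), by Theorem \ref{Tgcc}. It is $O(|\omega|^{\max(m,2)})$ in case (ii), by Proposition \ref{Pbox}. It is $O(\exp(C|\omega|^\beta))$ in cases (iii) and (iv), by Proposition \ref{Plog}. Lemma \ref{Ltaub} concludes.
\end{proof}

Part (iii) is the counterpart for Maxwell's equations of the theorem of Lebeau \cite{Le} and Burq \cite{Bu} on damped waves.

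\begin{rk}
The inclusion may also have its own rough background coefficients. Suppose that $\eps=\tilde\eps$ outside $O_E$ and $\mu=\tilde\mu$ outside $O_H$, where $\tilde\eps,\tilde\mu$ are as in Theorem \ref{Trates}. Let $\tilde A$ be the associated operator. Then
\[
\|(i\omega-\tilde A)u\|\lesssim\|(i\omega-A)u\|+|\omega|\|\Pi u\|.
\]
So Lemma \ref{Laxis} remains true, and \eqref{Hautus} holds with $q+|\omega|p$ in place of $q$. By \eqref{resolv} the logarithmic rates are unchanged, and the GCC gives $r(t)\lesssim t^{-1/(m+2)}$.
\end{rk}

\section{Optimality results}

\subsection{High frequencies}

The next bound holds in every Lipschitz cavity with measurable coefficients. In particular, the polynomial rates of \cite{NP} are optimal whenever the losses are exactly of order $|\omega|^{-m}$.

\begin{thm}\label{Tlower}
Let $m>0$. If $\|\Re K(i\omega)\|\lesssim|\omega|^{-m}$ for large $|\omega|$, then $r(t)\gtrsim t^{-1/m}$.
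\end{thm}
\begin{proof}
We first show that, for some $C_*$, the spectrum of $-iA$ meets $[k/C_*,C_*k]$ for all large $k$. Let $z=(z',z'')\in C_c^\infty(\Omega)^6$ be a fixed bump with nonzero curl, rescaled to size $1/k$. Normalize it so that $w=(\curl z'',-\curl z')$ has norm $1$ in $L^2$. Then
\[
\la Az,w\ra=1,\qquad\|Az\|+\|w\|\lesssim1,\qquad\|z\|\lesssim1/k,\qquad\|Aw\|\lesssim k.
\]
The spectrum of $-iA$ is symmetric, because $A$ is real. If it missed the interval, splitting $\la Az,w\ra$ into low and high frequencies would give $1\lesssim1/C_*$. This is false for large $C_*$.

Let $J(\omega)=\Im K(i\omega)$, and consider the self-adjoint operator $\mathcal H(\omega)=-iA-J(\omega)$. Then
\[
\cT(i\omega)=i(\omega-\mathcal H(\omega))+\Re K(i\omega).
\]
By \eqref{Kinfty}, $\|J(\omega)\|\le1$ and $\|J'(\omega)\|\le1/2$ for large $\omega$. A bounded self-adjoint perturbation moves the spectrum by at most its norm. Starting from a large $\omega_0\in\spec(-iA)$, we can therefore choose $\omega_{n+1}\in\spec\mathcal H(\omega_n)$ with
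\[
|\omega_1-\omega_0|\le1,\qquad|\omega_{n+1}-\omega_n|\le\|J(\omega_n)-J(\omega_{n-1})\|\le\tfrac12|\omega_n-\omega_{n-1}|.
\]
The limit $\omega$ satisfies $|\omega-\omega_0|\le2$ and $\omega\in\spec\mathcal H(\omega)$. So for each large $k$ there are $\omega\asymp k$ and a unit vector $u\in D(A)$ with $\|\cT(i\omega)u\|\lesssim k^{-m}$. We apply Lemma \ref{Lquasi}, with $k$ a large multiple of $t^{1/m}$.
\end{proof}

\begin{prop}\label{Plogsharp}
Let $\Omega$ be the unit ball and $\eps=\mu=1$. If the kernels vanish outside a compact subset of $\Omega$, then $r(t)\gtrsim1/\log t$.
\end{prop}
\begin{proof}
Let $Y_k$ be a spherical harmonic of degree $k$, and let $\omega_k\sim k$ be the first positive zero of the spherical Bessel function $j_k$. The field $E=j_k(\omega_k|x|)\,x\times\nabla Y_k(x/|x|)$, with $H=i\omega_k^{-1}\curl E$, is an eigenvector of $A$ with eigenvalue $i\omega_k$. The normalized eigenvectors $u_k$ are the classical whispering gallery modes. They are $O(e^{-ck})$ on compact subsets of $\Omega$ (see e.g.\ \cite{NG} for the Bessel function estimates). Thus $\|\cT(i\omega_k)u_k\|\lesssim e^{-ck}$. We apply Lemma \ref{Lquasi}, with $k$ the integer part of a large multiple of $\log t$.
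\end{proof}

\subsection{Zero frequency}

We now show that the term $t^{-1/2}$ and the condition \eqref{CR} cannot be removed, even though the initial fields carry no charge.

\begin{thm}\label{Tohm}
Let $\eps=\mu=1$, $\nu_H=0$ and $\nu_E(t,x)=\sigma(x)$, with $\sigma\ge0$ scalar and bounded.
\begin{itemize}
\item[(i)] If $\sigma\in C^1(\Omega)$ and $\inf\sigma=0$, then $s(t)$ does not decay exponentially.
\item[(ii)] In the unit ball there is an indicator function $\sigma$, equal to $1$ on $\{|x|>1/2\}$, for which $s(t)\lesssim t^{-1/2}$ holds and $s(t)\lesssim t^{-\kappa}$ fails for every $\kappa>1/2$.
\end{itemize}
\end{thm}
\begin{proof}
Here $K\equiv\Sigma$. Let $\Lambda=Q\Sigma|_{X_0}\ge0$. For $0<\lambda\le1$ set $\Theta(\lambda)=(\lambda+\Lambda)^{-1}Q\Sigma$ and $R_1(\lambda)=R(\lambda)|_{X_1}$. A vector $v\in D(A)$ satisfies $\cT(\lambda)v\in X_1$ if and only if $v=w-\Theta(\lambda)w$ with $w\in X_1\cap D(A)$. The identity
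\[
\lambda\|\Theta w\|^2+\la\Sigma\Theta w,\Theta w\ra=\la\Sigma w,\Theta w\ra
\]
gives $\lambda\|\Theta w\|\le\|\Sigma w\|$ and $\|\Sigma^{1/2}\Theta w\|\le\|\Sigma^{1/2}w\|$. Since $A\Theta w=0$, we get
\begin{equation}\label{Schur}
\|\cT(\lambda)(w-\Theta(\lambda)w)\|\le C\|w\|_{D(A)},\qquad\|\Theta(\lambda)w\|\le C\|R_1(\lambda)\|\|w\|_{D(A)},
\end{equation}
where $C$ depends only on $\|\sigma\|_\infty$. The second bound follows from the first because $w\perp\Theta w$.

\smallskip
(i) We may assume $\sigma\not\equiv0$. Suppose that $s$ decays exponentially. Then $R_1$ extends holomorphically near $0$. By the equation $AR_1=(\lambda+\Sigma)R_1-1$, it does so with values in $\mathcal L(X_1,D(A))$. For $0<\lambda\le1$, the operator $F(\lambda)=(1-Q)R_1(\lambda)$ is an isomorphism from $X_1$ onto $X_1\cap D(A)$. Its inverse is uniformly bounded, by \eqref{Schur}. So $F(0)$ is an isomorphism too. Hence $\Theta=-QR_1F^{-1}$ extends holomorphically, on $X_1\cap D(A)$, to a disc $|\lambda|<2\rho$.

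Let $\mathcal E$ be the spectral projection of $\Lambda$ on $[0,\rho]$. By Stone's formula and density, $\mathcal EQ\Sigma w=0$ for all $w\in X_1$. So every $v=(E,H)\in\Ran\mathcal E$ satisfies $\Sigma v\in X_0$. Thus $\curl E=\curl(\sigma E)=0$, and consequently $\nabla\sigma\times E=0$.

Since $\Omega$ is connected, there is $x_0$ with $\sigma(x_0)<\rho/4$ and $\nabla\sigma(x_0)\ne0$. Let $0\ne\xi\perp\nabla\sigma(x_0)$, and let $\phi$ be a bump supported in a small ball around $x_0$. For large $k$, let $u\in X_0$ be the unit vector proportional to $(\nabla(\phi e^{ik\xi\cdot x}),0)$. Its electric part is almost orthogonal to $\nabla\sigma$, so $\|\mathcal Eu\|\le1/2$. It follows that $\la\Lambda u,u\ra\ge3\rho/4$. But $\la\Lambda u,u\ra=\la\Sigma u,u\ra\le\rho/2$, a contradiction.

\smallskip
(ii) We add to the conducting shell a sequence of split rings. Take disjoint balls $B_j\subset\{|x|<1/2\}$, and in each a compact solid torus of revolution $\mathbb T_j$. Let $\theta\in[0,2\pi)$ be the angle around its axis. Let $\sigma=1$ on $\{|x|>1/2\}$ and on each $\mathbb T_j\cap\{\theta>h_j\}$, and $\sigma=0$ elsewhere. The gaps $h_j\in(0,1)$ will be chosen last. The shell satisfies the GCC, so $s(t)\lesssim t^{-1/2}$ by Theorem \ref{Trates}(i). The positive constants $c_j,C_j$ below do not depend on any of the gaps.

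Consider the continuous $2\pi$-periodic function of $\theta$ that equals $\theta$ on $[h_j,2\pi]$ and is affine on $[0,h_j]$. Multiply it by a fixed cutoff that equals $1$ near $\mathbb T_j$ and is supported in $B_j$, away from the axis. Call the product $\phi_j$, and let $u_j=(\nabla\phi_j,0)\in X_0$. The field $(1_{\mathbb T_j}\nabla\theta,0)$ is divergence free, hence in $X_1$. It differs from $\Sigma u_j$ only in the gap. Therefore
\[
\|u_j\|\le C_jh_j^{-1/2},\qquad\|\Lambda u_j\|\le C_jh_j^{1/2}.
\]
Let $w_j=(a_j\nabla\theta,0)\in X_1\cap D(A)$, where $a_j\ge0$ is smooth, nonzero, rotation invariant and supported in $\mathbb T_j$. By \eqref{Schur} with $\lambda=h_j$,
\[
c_j\le\la\Sigma w_j,u_j\ra=\la\Theta(h_j)w_j,(h_j+\Lambda)u_j\ra\le C_jh_j^{1/2}\|R_1(h_j)\|.
\]
Choose $h_j\to0$ with $|\log h_j|\ge C_j/c_j$. Then $\|R_1(h_j)\|\ge h_j^{-1/2}/|\log h_j|$. A bound $s(t)\lesssim t^{-\kappa}$ with $1/2<\kappa<1$ would give $\|R_1(\lambda)\|\lesssim\lambda^{\kappa-1}$, which is incompatible with this.
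\end{proof}

\section{Some illustrative examples}

The standard scalar kernels, with positive parameters, are listed below. Here $k(\lambda)$ is $\lambda$ times the Laplace transform of $\nu$.
\[
\begin{array}{l|l|l|c}
&\nu(t)&k(\lambda)&m\\\hline
\text{Ohm}&1&1&0\\
\text{Debye}&e^{-\gamma t}&\lambda/(\lambda+\gamma)&0\\
\text{Lorentz}&e^{-\gamma t/2}\sin(\nu_0t)&\nu_0\lambda/(\lambda^2+\gamma\lambda+\nu_0^2+\gamma^2/4)&2\\
\text{Drude}&1-e^{-\gamma t}&\gamma/(\lambda+\gamma)&2
\end{array}
\]
In each case $\Re(1/k(i\omega))$ is a positive constant. Hence $\Re k(i\omega)\asymp|k(i\omega)|^2>0$ for $\omega\ne0$, and $\Re k(i\omega)\asymp|\omega|^{-m}$ at infinity.

Let $\nu_H=0$, and let $\nu_E(t,x)=\sum_ja_j(x)\nu_j(t)$ be a finite mixture of such kernels. The $a_j$ are arbitrary bounded measurable nonnegative symmetric matrices. Then
\[
\|K(i\omega)u\|^2\lesssim\sum_j|k_j(i\omega)|^2\int_\Omega a_jE\cdot\bar E\,dx\asymp\Re\la K(i\omega)u,u\ra .
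\]
So \eqref{loss} and \eqref{lossm} hold with $m=2$ as soon as $\sum_ja_j$ is uniformly positive on $O$. They hold with $m=0$ if the Ohm and Debye terms alone are uniformly positive there. Magnetic terms of the same form can be added.

\begin{exo}[Lorentz and Drude inclusions]
If only these two laws occur, Theorems \ref{Trates} and \ref{Tlower} give
\[
r(t)\asymp t^{-1/2}
\]
in a regular cavity under the GCC, and in a box for every nonempty open $O$. Thus the energy decays at the rate $t^{-1}$ obtained in \cite{NP} for a homogeneous filling. In a box, an arbitrarily small piece of material already achieves this rate, and adding more cannot improve the exponent.
\end{exo}

\begin{exo}[Debye inclusions]
Let $\nu_E=a(x)e^{-\gamma t}$ in a regular cavity, with $a\ge0$ scalar, continuous and nonzero. Lorentz terms may be added. Then $\Sigma=0$. By Corollary \ref{Cgcc}, the energy decays exponentially if and only if $\{a>0\}$ satisfies the GCC. For an inclusion compactly contained in an otherwise empty ball, $r(t)\asymp1/\log t$.
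\end{exo}

\begin{exo}[Conductors]
Let $\nu_E=\sigma(x)$ be any bounded nonnegative symmetric matrix, uniformly positive on $O$. In a regular cavity under the GCC, the energy of a solution starting in $X_1$ is at most $C/t$ times its initial energy. Theorem \ref{Tohm} shows that this exponent is optimal. In a box, $r(t)\lesssim t^{-1/2}$ for every $O$. This is the rate obtained in \cite{NS} for a cube containing a conducting strip; we do not claim that it is sharp for a given $O$.
\end{exo}

\appendix
\section{Some Tauberian properties of the Laplace transform}

The following lemma adapts to the family $S(t)$ the Plancherel argument behind the semigroup theorems of \cite{BT,BCT}.

\begin{lem}\label{Ltaub}
Assume that $\cT(i\omega)$ is invertible for all real $\omega\ne0$. Then $r(t)\to0$. Moreover, with the bounds on $R$ assumed for large $|\omega|$:
\begin{itemize}
\item[(i)] If $\|R(i\omega)\|\lesssim|\omega|^\ell$ with $\ell\ge1$, then $r(t)\lesssim t^{-1/\ell}+t^{-1/2}$. The last term can be omitted under \eqref{CR}.
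\item[(ii)] If $\|R(i\omega)\|\lesssim\exp(C|\omega|^\beta)$ with $\beta\ge1$, then $r(t)\lesssim(\log t)^{-1/\beta}$.
\item[(iii)] If $\|R(i\omega)\|\lesssim1$, then $s(t)\lesssim t^{-1/2}$. Under \eqref{CR}, $s$ decays exponentially.
\end{itemize}
\end{lem}
\begin{proof}
Let $u\in X_1$, and let $U=S(\cdot)u$, extended by $0$ for $t<0$. Away from $\omega=0$ its Fourier transform is $R(i\omega)u$. Let $\psi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. The function $\varphi_j(\omega)=\psi(2^{-j}\omega)-\psi(2^{1-j}\omega)$ is supported in $I_j=\{2^{j-1}\le|\omega|\le2^{j+1}\}$. Set
\[
U_j(t)=\frac1{2\pi}\int e^{i\omega t}\varphi_j(\omega)R(i\omega)u\,d\omega,\qquad M_j=2^{|j|}+\sup_{\omega\in I_j}\|R(i\omega)\|.
\]

\emph{Dyadic pieces.} Let $a=1/M_j$. Since $\|\cT(a+i\omega)-\cT(i\omega)\|\lesssim a$, the resolvent identity gives $\|R(i\omega)y\|\lesssim\|R(a+i\omega)y\|$ on $I_j$. The same holds for the adjoints. By Plancherel's theorem and $\|S(t)\|\le1$,
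\begin{equation}\label{L2}
\int_{I_j}\big(\|R(i\omega)y\|^2+\|R(i\omega)^*y\|^2\big)d\omega\lesssim M_j\|y\|^2,\qquad\forall y\in X.
\end{equation}
We have $R'=-R(1+K')R$. So the $k$-th derivative of $\varphi_jR(i\cdot)$ is a sum of terms $\varphi_j^{(l)}RZ_1R\cdots Z_nR$, with $l+n\le k$ and bounded $Z_i(\omega)$. Also $|\varphi_j^{(l)}|\lesssim2^{-jl}\le M_j^l$. We integrate by parts $k\ge1$ times in $\la U_j(t),y\ra$ and use the Cauchy--Schwarz inequality. If $n\ge1$, we use \eqref{L2} for the factor $R^*y$. If $n=0$, we use $\|\varphi_j^{(k)}\|_{L^2}\lesssim M_j^{k-1/2}$. We obtain
\begin{equation}\label{piece}
\|U_j(t)\|\lesssim t^{-k}M_j^{k-1/2}\|R(i\cdot)u\|_{L^2(I_j)}.
\end{equation}

\emph{Low frequencies.} By \eqref{zero}, $\psi R(i\cdot)u$ is integrable. Its inverse Fourier transform $\sum_{j\le0}U_j$ equals $U_\flat:=\psi(D_t)U$. Indeed, the difference is bounded with spectrum in $\{0\}$, hence constant, and both functions tend to $0$ as $t\to-\infty$. For $j\le0$, \eqref{zero} gives $M_j\lesssim2^{-j}$ and $\|R(i\cdot)u\|_{L^2(I_j)}\lesssim\|u\|$. Using the trivial bound and \eqref{piece} with $k=1$,
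\[
\|U_\flat(t)\|\lesssim\sum_{j\le0}2^{j/2}\min\big(1,(2^jt)^{-1}\big)\|u\|\lesssim t^{-1/2}\|u\|.
\]
Under \eqref{CR}, $\psi R(i\cdot)u$ is smooth, and $\|U_\flat(t)\|\lesssim t^{-1}\|u\|$.

\emph{High frequencies.} Let $u\in X_1\cap D(A)$. Then
\[
i\omega R(i\omega)u=u+R(i\omega)(A-N(0))u-\int_0^\infty e^{-i\omega s}R(i\omega)N'(s)u\,ds.
\]
By \eqref{L2}, Minkowski's inequality and $M_j\ge2^j$, we get $\|R(i\cdot)u\|_{L^2(I_j)}\lesssim2^{-j}M_j^{1/2}\|u\|_{D(A)}$ for $j\ge1$. By Theorem \ref{Twp}, $\|U(t-s)-U(t)\|\lesssim|s|\|u\|_{D(A)}$ for $t\ge1$ and $s\in\R$. Hence $\|U(t)-\psi(2^{-J}D_t)U(t)\|\lesssim2^{-J}\|u\|_{D(A)}$. With $k=2$ in \eqref{piece} we find, for all $J\ge1$,
\[
\|U(t)-U_\flat(t)\|\lesssim\Big(2^{-J}+t^{-2}\sum_{j=1}^J2^{-j}M_j^2\Big)\|u\|_{D(A)}.
\]
Letting $t\to\infty$ and then $J\to\infty$ gives $r(t)\to0$. The choice $2^J\asymp t^{1/\ell}$ gives (i). The choice $2^J\asymp(c\log t)^{1/\beta}$, with small $c>0$, gives (ii).

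\emph{Bounded resolvent.} In case (iii), the proof of \eqref{L2} with $a=1$ bounds the same integral over $\{|\omega|\ge1\}$ by $C\|y\|^2$. So the derivative of $(1-\psi)\la R(i\cdot)u,y\ra$ has $L^1$ norm $\lesssim\|u\|\|y\|$. This gives $\|U(t)-U_\flat(t)\|\lesssim\|u\|/t$, and hence $s(t)\lesssim t^{-1/2}$.

Assume also \eqref{CR}. By Lemma \ref{Lzero} and a Neumann series, there is $\kappa>0$ such that $R(\cdot)u$ is holomorphic near $\{\Re\lambda\ge-\kappa\}$ and $R$ is bounded on $\{-\kappa\le\Re\lambda\le1,\ |\lambda|\ge\kappa\}$. On this set $\|R(\lambda)u\|\lesssim\|R(1+i\Im\lambda)u\|$, and likewise for $R(\lambda)^*y$. These majorants are square integrable and tend to $0$ at infinity. We may therefore move the contour to $\Re\lambda=-\kappa$ in
\[
t\la S(t)u,y\ra=\frac1{2\pi i}\int_{\Re\lambda=1}e^{\lambda t}\big\la(1+K'(\lambda))R(\lambda)u,R(\lambda)^*y\big\ra\,d\lambda .
\]
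This gives $t\,s(t)\lesssim e^{-\kappa t}$.
\end{proof}

\end{document}
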